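\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\hU}{\hat{\mathcal{U}}}
\newcommand{\hV}{\hat{\mathcal{V}}}
\newcommand{\hW}{\hat{\mathcal{W}}}
\newcommand{\hX}{\hat{\mathcal{X}}}
\newcommand{\hY}{\hat{\mathcal{Y}}}
\newcommand{\Db}[1]{\mathcal{D}^b(\text{\rm mod-}#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\map}{map}
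\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Lifting of recollements without preservation of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be a thick subcategory of a compactly generated triangulated category $\hD$ containing the compact objects. Saor\'in and Zvonareva lifted the TTF triple of a recollement of $\D$ to $\hD$ under two hypotheses: four of the functors preserve compact objects, and a cogeneration condition holds. We remove the first hypothesis when $\hD$ has a model and when $\D$ contains the Brown--Comenetz duals of the compact objects. We show that the second cannot be removed. In the presence of a model, a TTF triple lifts exactly when the localizing subcategories generated by its first two terms have zero intersection. We apply this to the lifting of recollements of derived categories of dg categories and of coherent rings.
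\end{abstract}

\maketitle

\section{Introduction}

A recollement $(\Y\equiv\D\equiv\X)$, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, presents a triangulated category $\D$ as glued from two others by means of adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$. In practice the three categories are often cut out, by boundedness or finiteness conditions, of compactly generated categories $\hY$, $\hD$ and $\hX$. Brown representability and Bousfield localization are available only in the latter. One therefore wants to extend the recollement, or at least its TTF triple $(\im j_!,\im i_*,\im j_*)$, to the large categories.

For three ordinary algebras this problem goes back to Koenig \cite{Ko}. It is solved in \cite[Section 4]{AKLY} for the bounded and right bounded derived categories of all modules, and for the categories $\Db{A}$ of finite dimensional algebras. Right bounded derived categories of dg categories were studied in \cite{NS2}. Saor\'in and Zvonareva \cite{SZ} considered arbitrary thick subcategories $\Y,\D,\X$ containing the compact objects. Their main result, \cite[Theorem 3.3]{SZ}, lifts the TTF triple under two hypotheses:
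\begin{itemize}
\item[(H1)] the functors $j_!$, $j^*$, $i^*$ and $i_*$ preserve compact objects;
\item[(H2)] $\D$ cogenerates $\hD$, or $\im i_*$ cogenerates $\Loc(\im i_*)$.
\end{itemize}
(Under (H1) the last category is the category $\Loc(i_*\hY^c)$ which appears in their statement.) Their lifting theorem for recollements, \cite[Theorem 3.14]{SZ}, also assumes (H1). Related later work concerns the transfer of semi-orthogonal decompositions between categories of perfect and of coherent complexes \cite{Bo,KuS,MR}, intrinsic descriptions of subcategories of weakly approximable categories \cite{CNS}, and the opposite problem of restricting recollements \cite{KPV}.

Hypothesis (H1) is a serious restriction. It says that the first half of the TTF triple comes from a decomposition of the compact objects, and the lifting in \cite{SZ} is generated by that decomposition. However, the first term of a nontrivial TTF triple in the bounded derived category of a ring need not contain any nonzero compact object (Example \ref{ex.valuation}). Our aim is to do without (H1), and to decide whether (H2) is needed.

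After the preliminaries of Section \ref{sect.prelim}, we study in Section \ref{sect.cont} the functors which are determined by their values on compact objects. We call them continuous, and show that left adjoints very often have this property. In Section \ref{sect.TTF} we prove that a TTF triple lifts precisely when the reflection onto its middle term is continuous. This leads to our main result. In its statement a model is a stable $\infty$-category; algebraic and topological triangulated categories have models.

\begin{theorem*}[see Theorem \ref{thm.TTF} and Corollary \ref{cor.cogen}]
Let $\hD$ be a compactly generated triangulated category and $\D$ a thick subcategory containing $\hD^c$. A TTF triple $(\U,\V,\W)$ in $\D$ has at most one lifting to $\hD$.
\begin{enumerate}
\item If $\D$ contains the Brown--Comenetz duals of the compact objects, then the lifting exists.
\item If $\hD$ has a model, then the lifting exists if and only if $\Loc(\U)\cap\Loc(\V)=0$. In particular it exists whenever $\D$ cogenerates $\hD$ or $\V$ cogenerates $\Loc(\V)$.
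\end{enumerate}
\end{theorem*}

Both situations in which (H2) is verified in \cite{SZ}, namely Corollary 3.12 and Theorem 3.14 there, fall under this theorem. We do not know whether the model can always be omitted in part (2).

Section \ref{sect.rec} deals with the recollements themselves. Theorem \ref{thm.rec} is a version of \cite[Theorem 3.3]{SZ} in which continuity replaces (H1) and no cogeneration is assumed. It also shows that, for functors which have models, a lifting of the TTF triple that matches the compact objects gives a lifting of all six functors. This is a positive answer, in that setting, to the question in the introduction of \cite{SZ}. For arbitrary triangulated functors we obtain the following strengthening of the theorem stated in that introduction.

\begin{theorem*}[see Theorem \ref{thm.linear} and Corollary \ref{cor.coherent}]
Let $\A$ be a small dg category and let $\B,\C$ be small $K$-categories. Consider any recollement
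$(\D^\star_\dagger(\B)\equiv\D^\star_\dagger(\A)\equiv\D^\star_\dagger(\C))$
whose terms contain the compact objects, where $\star\in\{\emptyset,+,-,b\}$ and $\dagger\in\{\emptyset,fl\}$. If $\star\neq+$, it lifts up to equivalence to a recollement $(\D(\B)\equiv\D(\A)\equiv\D(\C))$. If $\star=+$, it does so if and only if $\D^+_\dagger(\A)$ cogenerates $\D(\A)$.

Every recollement $(\Db{B}\equiv\Db{A}\equiv\Db{C})$, with $A$, $B$, $C$ right coherent, also lifts up to equivalence to the unbounded derived categories.
\end{theorem*}

Section \ref{sect.ex} contains counterexamples. The first one shows that (H1) alone does not suffice in \cite[Theorem 3.3]{SZ}, even for derived categories of dg algebras over a field.

\section{Preliminaries}\label{sect.prelim}

Categories and functors are linear over a commutative ring $K$, and subcategories are strictly full. We fix a minimal injective cogenerator $J$ of $\text{Mod-}K$ and write $(-)^\vee=\Hom_K(-,J)$. This functor is exact and faithful, it preserves and reflects finite length, and modules of finite length are reflexive for it.

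\emph{Throughout, $\hD,\hE,\hX,\hY$ are compactly generated triangulated categories, and $\D,\E,\X,\Y$ are thick subcategories of them which contain the respective subcategories $\hD^c,\hE^c,\hX^c,\hY^c$ of compact objects.} Orthogonals and the localizing subcategories $\Loc(-)$ are formed in the large categories. A triangulated subcategory \emph{cogenerates} if its left orthogonal is zero.

\subsection{TTF triples and recollements:}\label{sub.TTF}
A \emph{semi-orthogonal decomposition} of $\D$ is a pair $(\U,\V)$ of thick subcategories such that $\Hom(\U,\V)=0$ and every $M\in\D$ lies in a triangle
$$\Gamma M\longrightarrow M\stackrel{\eta_M}{\longrightarrow}LM\stackrel{+}{\longrightarrow}$$
with $\Gamma M\in\U$ and $LM\in\V$. The \emph{truncation functors} $\Gamma$ and $L$ are triangulated. A triple $(\U,\V,\W)$ is a \emph{TTF triple} if $(\U,\V)$ and $(\V,\W)$ are both semi-orthogonal decompositions. A \emph{lifting} of it is a TTF triple $(\hU,\hV,\hW)$ in $\hD$ whose terms meet $\D$ in $\U$, $\V$ and $\W$. By orthogonality it is enough that $\U\subseteq\hU$, $\V\subseteq\hV$ and $\W\subseteq\hW$. The truncation functors of a lifting extend those of the given triple.

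Two recollements of $\D$ are \emph{equivalent} if they have the same TTF triple. A recollement $(\Y\equiv\D\equiv\X)$ \emph{lifts} if its functors are isomorphic to the restrictions of those of a recollement $(\hY\equiv\hD\equiv\hX)$. It \emph{lifts up to equivalence} if an equivalent recollement with the same three terms lifts. This implies the condition so named in \cite{SZ}, which only asks the TTF triple to restrict.

Suppose that $(\hU,\hV,\hW)$ lifts $(\U,\V,\W)$, and that $\Phi:\hX\to\hU$ and $\Psi:\hY\to\hV$ are triangulated equivalences with $\Phi(\X)=\U$ and $\Psi(\Y)=\V$. Then there is a recollement $(\hY\equiv\hD\equiv\hX)$ with $\hat{j}_!=\Phi$ and $\hat{i}_*=\Psi$. It restricts to $\Y,\D,\X$, since its other functors are composites of truncation functors with $\Phi^{\pm1}$ or $\Psi^{-1}$.

\subsection{Compact objects and localization:}
We use the following standard facts; see \cite{N}, \cite{Kr3} and \cite[Sections 2--4]{Kr1}.

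\begin{enumerate}
\item[(F1)] For a set $\mathcal S$ of objects of $\hD$, the pair $(\Loc(\mathcal S),\Loc(\mathcal S)^\perp)$ is a semi-orthogonal decomposition. If $\mathcal S\subseteq\hD^c$, its second term is closed under coproducts, and $\Loc(\mathcal S)$ is compactly generated with compact objects $\thick(\mathcal S)$.

\item[(F2)] Let $(\hU,\hV)$ be a semi-orthogonal decomposition of $\hD$ with $\hV$ closed under coproducts. Then its truncation functors $\hat\Gamma,\hat L$ preserve coproducts and $(\hU,\hV,\hV^\perp)$ is a TTF triple. Moreover $\hU=\Loc(\hat\Gamma\hD^c)$, and $\hV$ is compactly generated with $\hV^c=\thick(\hat L\hD^c)$.

\item[(F3)] For a homological functor $h:\D\to\text{Mod-}K$ and $M\in\hD$ put
$$\vec h(M)=\varinjlim_{C\to M}h(C),$$
the colimit being taken over the filtered category of morphisms from compact objects to $M$. The functor $\vec h$ is homological and preserves coproducts. The natural map $\varepsilon:\vec h|_\D\to h$ is invertible on $\hD^c$. It is invertible everywhere if $\D=\hD$ and $h$ preserves coproducts.

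\item[(F4)] In the situation of (F2), suppose that all morphisms from compact objects to $M$ factor through objects of $\hU$. Then $M\in\hU$. (Apply (F3) to the functors $\Hom(E,\hat L-)$ with $E$ compact.)
\end{enumerate}

By Brown representability, $\vec h^{\,\vee}$ is representable in $\hD$. When $h=\Hom(C,-)$ with $C$ compact, the representing object is the \emph{Brown--Comenetz dual} $SC$. We say that $\D$ \emph{contains the duals} if $SC\in\D$ for all $C\in\hD^c$. Such a subcategory cogenerates $\hD$.

\subsection{Boundedness conditions:}
Following \cite[3.7]{SZ}, an object $M$ belongs to $\hD^-$, $\hD^+$ or $\hD^b$ if, for each compact $C$, the module $\Hom(C,M[n])$ vanishes for $n\gg0$, $n\ll0$ or $|n|\gg0$, respectively. It belongs to $\hD_{fl}$ if all these modules have finite length. The subcategory $\hD^\star_\dagger$ is defined by both conditions together, the symbol $\emptyset$ imposing none. For the derived category $\D(\A)$ of a small dg category we write $\D^\star_\dagger(\A)$ and $\D^c(\A)$. The bounds on the cohomology of $M(a)$ may thus depend on the object $a\in\A$.

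The isomorphism $\Hom(C',SC[n])\cong\Hom(C,C'[-n])^\vee$ gives the following, as in the proof of \cite[Corollary 3.12]{SZ}.

\begin{lemma}\label{lem.duals}
Suppose that $\hD^c\subseteq\hD^\star_\dagger$, and that $\star=\emptyset$ or $\hD^c\subseteq\hD^b$. Then $\hD^\star_\dagger$ contains the duals.
\end{lemma}

The inclusion $\hD^c\subseteq\hD^b$ is automatic here if $\star=b$, or if $\hD$ is the derived category of a small $K$-category.

\subsection{Models:}\label{sub.models}
A \emph{model} of $\hD$ is a stable $\infty$-category with homotopy category $\hD$. It is the ind-completion of its compact objects \cite[Section 1.4.4]{Lu}. Thus every $M$ is the colimit of a directed diagram $(C_\lambda)$ of compact objects. Since $\Hom(C,M)=\varinjlim\Hom(C,C_\lambda)$ for compact $C$, we have $\vec h(M)=\varinjlim h(C_\lambda)$. Localizing subcategories are closed under all colimits in the model.

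Given models of $\hD$ and $\hE$, a functor $F:\D\to\E$ \emph{has a model} if it is induced by an exact functor between the corresponding full subcategories of the models. Left Kan extension from the compact objects then gives a coproduct preserving triangulated functor $\hat F:\hD\to\hE$, with $\hat FM=\colim FC_\lambda$, and a natural map $\theta:\hat F|_\D\to F$. For $E\in\hE^c$, the map $\Hom(E,\theta)$ is the map $\varepsilon$ of the functor $\Hom(E,F-)$. When $\hat F$ is required to be $K$-linear and $K\neq\mathbb Z$, the models should be taken $K$-linear.

\section{Continuous functors}\label{sect.cont}

\begin{definition}
A triangulated functor $F:\D\to\E$ is \emph{continuous} if every morphism $E\to FM$, with $E\in\hE^c$ and $M\in\D$, factors through $Fg$ for some morphism $g:C\to M$ with $C\in\hD^c$.
\end{definition}

Composites of continuous functors are continuous. By (F3), so are restrictions of coproduct preserving triangulated functors $\hD\to\hE$.

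\begin{lemma}\label{lem.cont}
Let $F:\D\to\E$ be a triangulated functor.
\begin{enumerate}
\item $F$ is continuous if and only if $\varepsilon$ is invertible for each of the functors $h=\Hom(E,F-)$, $E\in\hE^c$.
\item If $F$ has a continuous right adjoint, then $F$ preserves compact objects.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Continuity means that $\varepsilon$ is surjective, so we have to deduce injectivity. Let $C$ be compact, and let $g:C\to M$ and $x\in h(C)$ satisfy $h(g)x=0$. Choose a triangle $N\stackrel{a}{\to}C\stackrel{g}{\to}M\stackrel{+}{\to}$ in $\D$. The element $x$ comes from $h(N)$, so it lies in the image of $h(ab)$ for some $b:C'\to N$ with $C'$ compact. Now $g$ factors through the morphism of compact objects $C\to\cone(ab)$, and this morphism kills $x$. Hence $(g,x)$ represents zero in $\vec h(M)$.

2) Let $G$ be the right adjoint and let $C$ be compact. The unit $C\to GFC$ factors through $Gg$ for some $g:E\to FC$ with $E$ compact. By adjunction the identity of $FC$ factors through $g$.
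\end{proof}

The next observation is a relative of the fact that objects with a partial Serre dual are compact \cite{OPS}. Here the duality is only required on a subcategory, which need not have infinite coproducts.

\begin{lemma}\label{lem.dual}
Let $h:\D\to\text{\rm Mod-}K$ be homological, and suppose that $h^\vee\cong\Hom_\D(-,N)$ with $N\in\D$. Then $\varepsilon:\vec h|_\D\to h$ is invertible, and $N$ represents $\vec h^{\,\vee}$ on the whole of $\hD$.
\end{lemma}
\begin{proof}
Let $N'\in\hD$ represent $\vec h^{\,\vee}$. Then $\varepsilon^\vee$ is a natural transformation from $\Hom(-,N)|_\D$ to $\Hom(-,N')|_\D$. As $N\in\D$, Yoneda's lemma shows that it is induced by a morphism $s:N\to N'$. The map $\Hom(C,s)$ is bijective for every compact $C$, so $s$ is an isomorphism. Therefore $\varepsilon^\vee$ is invertible, and so is $\varepsilon$.
\end{proof}

\begin{theorem}\label{thm.auto}
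A triangulated functor $F:\D\to\E$ with a right adjoint $G$ is continuous in each of the following cases:
\begin{enumerate}
\item $\E$ contains the duals;
\item $F$ has a model and $\E$ cogenerates $\hE$;
\item $\D=\Db{A}\subseteq\D(A)$ and $\E=\Db{B}\subseteq\D(B)$, where $A$ and $B$ are right coherent algebras and $\text{\rm mod}$ denotes finitely presented modules.
\end{enumerate}
\end{theorem}
\begin{proof}
1) For $E\in\hE^c$ we have $\Hom(E,F-)^\vee\cong\Hom(F-,SE)\cong\Hom(-,GSE)$ on $\D$. Apply Lemma \ref{lem.dual}.

2) Write $M\in\D$ as $\colim C_\lambda$, as in Subsection \ref{sub.models}. For $N\in\E$, the counit $FGN\to N$ induces a natural map of mapping spectra $\map(-,GN)\to\map(F-,N)$, which is bijective on homotopy groups. Hence
$$\map(FM,N)\simeq\lim\map(FC_\lambda,N)\simeq\map(\hat FM,N).$$
So the cone of $\theta_M$ lies in ${}^\perp\E=0$, and Lemma \ref{lem.cont}(1) applies.

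3) Represent $M\in\D$ by a right bounded complex of finitely generated projective modules, and let $M_n$ be its subcomplex of terms of degree $\geq-n$, for $n\geq0$. Let $Q$ be the Milnor colimit of the sequence $(FM_n)$. Choose $q:Q\to FM$ compatible with the morphisms $FM_n\to FM$.

The cone of $FM_{n-1}\to FM_n$ belongs to $\text{add}(FA)[n]$. Consequently $Q$ is right bounded and its cohomology modules are finitely presented. For $N\in\E$ the complex $GN$ is bounded, so $\Hom(M,GN)\to\Hom(M_n,GN)$ is bijective for $n\gg0$. By adjunction and the Milnor exact sequence, $\Hom(q,N)$ is bijective. Thus $\cone(q)\in{}^\perp\E$. If this cone were nonzero, it would have a nonzero morphism to a shift of its top cohomology, which is finitely presented. So $q$ is invertible, and any morphism from a compact object to $FM$ factors through some $FM_n$.
\end{proof}

\section{On lifting TTF triples}\label{sect.TTF}

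In this section $(\U,\V,\W)$ is a TTF triple in $\D$, and $\Gamma,L:\D\to\D$ are the truncation functors of $(\U,\V)$. For $E\in\hD^c$ we put $h_E=\Hom(E,L-)$.

The lifting will be constructed from morphisms between compact objects. This idea comes from Krause's description of smashing subcategories by idempotent ideals \cite{Kr1,Kr2}; see also \cite{NS1} for the use of Milnor colimits in that description.

\begin{lemma}\label{lem.ideal}
Suppose that $\vec h_E(\Gamma C)=0$ for all $E,C\in\hD^c$. Then
$$(\Loc(\Gamma\hD^c),\ \Loc(\V),\ \V^\perp)$$
is a TTF triple in $\hD$. The reflection $\hat L$ onto its middle term satisfies $\Hom(E,\hat L-)\cong\vec h_E$ for all $E\in\hD^c$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the class of morphisms $f$ of $\hD^c$ with $Lf=0$, and put
$$\hV=\{N\in\hD\mid\Hom(f,N)=0\text{ for all }f\in\mathcal I\}.$$
This class contains $\V$ and is closed under shifts and coproducts. Let $\mathcal S$ be a set of representatives of the Milnor colimits of sequences of morphisms in $\mathcal I$. It is stable under shifts up to isomorphism, and the Milnor exact sequence gives $\hV\subseteq\mathcal S^\perp$.

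We claim that, for compact $C_0$ and $C$, every $g_0:C_0\to\Gamma C$ factors through an object of $\mathcal S$. The pair $(g_0,\eta_{C_0})$ represents an element of $\vec h_{C_0}(\Gamma C)=0$. Hence $g_0=g_1f_1$ for a morphism of compact objects $f_1:C_0\to C_1$ with $L(f_1)\eta_{C_0}=0$. The universal property of $\eta_{C_0}$ gives $f_1\in\mathcal I$. Repeating the argument with $g_1$, and so on, we obtain a sequence in $\mathcal I$ with compatible morphisms to $\Gamma C$. Then $g_0$ factors through its Milnor colimit.

If $f:C'\to C$ lies in $\mathcal I$, then $\eta_Cf=0$. So $f$ factors through $\Gamma C$ and, by the claim, through an object of $\mathcal S$. It follows that $\hV=\mathcal S^\perp$. By (F1), the pair $(\Loc(\mathcal S),\hV)$ is a semi-orthogonal decomposition, and (F2) applies to it.

The claim and (F4) show that $\Gamma C\in\Loc(\mathcal S)$ for compact $C$. Thus $\Gamma C\to C\to LC\stackrel{+}{\to}$ is also the truncation triangle of $C$ for the new decomposition. By (F2) we get $\Loc(\mathcal S)=\Loc(\Gamma\hD^c)$ and $\hV=\Loc(L\hD^c)=\Loc(\V)$. The last assertion follows from (F3), since $\hat L$ preserves coproducts and agrees with $L$ on $\hD^c$.
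\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm.TTF}
For a TTF triple $(\U,\V,\W)$ in $\D$, consider the conditions:
\begin{enumerate}
\item the triple lifts to $\hD$;
\item the functor $L$ is continuous;
\item $\Loc(\U)\cap\Loc(\V)=0$.
\end{enumerate}
Then $1)\Longleftrightarrow2)\Longrightarrow3)$, and the only possible lifting is $(\Loc(\U),\Loc(\V),\V^\perp)$. All three conditions hold if $\D$ contains the duals. They are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $\hD$ has a model;
\item[(b)] for each compact $C$, the object $\Gamma C$ is the cone of a morphism between coproducts of compact objects.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\hU,\hV,\hW)$ be a lifting. Then $\hV={}^\perp\hW$ is closed under coproducts, so by (F2) the functors $\Gamma$ and $L$ are restrictions of coproduct preserving functors. Moreover $\hU=\Loc(\Gamma\hD^c)=\Loc(\U)$ and $\hV=\Loc(L\hD^c)=\Loc(\V)$. This proves uniqueness and shows that 1) implies 2) and 3).

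$2)\Longrightarrow1)$ By Lemma \ref{lem.cont}(1) we have $\vec h_E(M)\cong h_E(M)=0$ for all $M\in\U$. So Lemma \ref{lem.ideal} applies, and $\hat L$ vanishes on $\U$. The three terms of the triple of that lemma therefore contain $\U$, $\V$ and $\W$, respectively.

The functor $L:\D\to\D$ has a right adjoint, namely the truncation onto $\V$ for the decomposition $(\V,\W)$. If $\D$ contains the duals, 2) thus follows from Theorem \ref{thm.auto}(1).

$3)\Longrightarrow1)$ It suffices to verify the hypothesis of Lemma \ref{lem.ideal}. Indeed, for $N\in\U$ the object $\hat LN\in\Loc(\V)$ is then the cone of a morphism in $\Loc(\U)$, so it vanishes by 3). We therefore fix $M=\Gamma C$, with $C$ compact, and prove that $\vec h_E(M)=0$ for all compact $E$.

In case (a), write $M=\colim C_\lambda$ in the model, for a directed diagram of compact objects. The morphisms $\eta$ induce equivalences on mapping spaces into objects of $\V$. So $\V$ spans a reflective subcategory of the $\infty$-category spanned by $\D$, and $L$ and $\eta$ lift to that $\infty$-category. Put $Q=\colim LC_\lambda$, an object of $\Loc(\V)$. The fibre of $M\to Q$ is $\colim\Gamma C_\lambda$. Both this fibre and $M$ lie in $\Loc(\U)$, hence so does $Q$. Thus $Q=0$, and
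$$\vec h_E(M)=\varinjlim\Hom(E,LC_\lambda)=\Hom(E,Q)=0.$$

In case (b), let $M$ be the cone of $u:\coprod_\alpha C_\alpha\to\coprod_\beta C'_\beta$, with all summands compact. Then $u$ is given by a matrix having finitely many nonzero entries for each $\alpha$. Applying $L$ to the entries gives $u':\coprod LC_\alpha\to\coprod LC'_\beta$, with $u'\circ\coprod\eta_{C_\alpha}=\coprod\eta_{C'_\beta}\circ u$. The three morphisms other than $u'$ in this equality have cones in $\Loc(\U)$. By the octahedral axiom so has $u'$. Its cone lies in $\Loc(\V)$ too, so $u'$ is invertible. Now $\vec h_E(u[n])$ identifies with $\Hom(E,u'[n])$ for every $n$, whence $\vec h_E(M)=0$.
\end{proof}

\begin{corollary}\label{cor.cogen}
Suppose that $\D$ cogenerates $\hD$, or that $\V$ cogenerates $\Loc(\V)$. Then $(\U,\V,\W)$ lifts to $\hD$ in each of the cases (a) and (b).
\end{corollary}
\begin{proof}
An object of $\Loc(\U)\cap\Loc(\V)$ is left orthogonal to $\V$ and to $\W$, and hence to $\D$. Under either hypothesis it is zero.
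\end{proof}

Case (b) holds under (H1), since $\Gamma C=j_!j^*C$ is then compact. So the lifting in \cite[Theorem 3.3]{SZ} is recovered also in the absence of a model. Theorem \ref{thm.TTF} and Lemma \ref{lem.duals} give:

\begin{corollary}\label{cor.bounded}
Suppose that $\hD^c\subseteq\hD^\star_\dagger$, and that $\star=\emptyset$ or $\hD^c\subseteq\hD^b$. Then every TTF triple in $\hD^\star_\dagger$ lifts uniquely to $\hD$. This applies to $\D^b(R)$, $\D^+(R)$ and $\D^-(R)$ for any ring $R$, and to $\D^b_{fl}(A)$ for any dg algebra $A$ whose total cohomology has finite length.
\end{corollary}

\begin{example}\label{ex.valuation}
Let $R$ be a valuation domain with value group $\mathbb Q$ and residue field $k$, as in the counterexamples to the smashing conjecture \cite{K2}. Its maximal ideal is flat, idempotent and countably generated. So $R\to k$ is a homological epimorphism and $k$ has finite projective dimension. The functors $-\otimes^{\mathbb L}_Rk$ and $\RHom_R(k,-)$ thus preserve $\D^b(R)$, and $\D^b(k)$ is the middle term of a TTF triple in $\D^b(R)$. The first term is nonzero, but by Nakayama's lemma it contains no nonzero compact object.
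\end{example}

\section{On lifting recollements}\label{sect.rec}

\subsection{General outer categories}

\begin{theorem}\label{thm.rec}
For a recollement $(\Y\equiv\D\equiv\X)$, consider the conditions:
\begin{enumerate}
\item it lifts to a recollement $(\hY\equiv\hD\equiv\hX)$;
\item its TTF triple has a lifting $(\hU,\hV,\hW)$ such that $\hU$ is compactly generated, $\hU^c=j_!\hX^c$ and $\hV^c=i_*\hY^c$;
\item the functors $j_!$, $j^*$, $i^*$ and $i_*$ are continuous.
\end{enumerate}
Then $1)\Longrightarrow2)\Longleftrightarrow3)$. If $j_!$ and $i_*$ have models, the three conditions are equivalent.
\end{theorem}
\begin{proof}
$1)\Longrightarrow3)$ The four lifted functors have right adjoints, so they preserve coproducts.

$2)\Longrightarrow3)$ The functors $j_!$ and $i_*$ identify $\X$ and $\Y$ with thick subcategories of the compactly generated categories $\hU$ and $\hV$, and they match the compact objects. Under these identifications the four functors are restrictions of the two inclusions and of $\hat\Gamma$ and $\hat L$. All of these preserve coproducts.

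$3)\Longrightarrow2)$ The functor $L=i_*i^*$ is continuous, so the lifting exists by Theorem \ref{thm.TTF}. By Lemma \ref{lem.cont}(2), $j_!$ and $i^*$ preserve compact objects.

Continuity of $j_!$ and (F4) give $\im j_!\subseteq\Loc(j_!\hX^c)$. Hence $\hU=\Loc(j_!\hX^c)$, and $\hU^c=j_!\hX^c$ by (F1). By (F2) we have $\hV^c=\thick(i_*i^*\hD^c)\subseteq i_*\hY^c$. Conversely, let $Y\in\hY^c$. By continuity of $i^*$, the isomorphism $Y\to i^*i_*Y$ factors through $i^*C$ for some compact $C$. So $i_*Y$ is a summand of $LC$ and lies in $\hV^c$.

Finally, suppose that 2) and 3) hold and that $j_!$ and $i_*$ have models. By Lemma \ref{lem.cont}(1), the Kan extensions $\hat j_!$ and $\hat i_*$ of Subsection \ref{sub.models} restrict to $j_!$ and $i_*$. They give coproduct preserving functors $\hX\to\hU$ and $\hY\to\hV$ which are equivalences on compact objects, and hence are equivalences. Subsection \ref{sub.TTF} provides a recollement $(\hY\equiv\hD\equiv\hX)$ which restricts to one with the given $j_!$ and $i_*$. The other four functors agree by uniqueness of adjoints.
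\end{proof}

Together with Theorem \ref{thm.auto} this yields:

\begin{corollary}\label{cor.rec}
Let $(\Y\equiv\D\equiv\X)$ be a recollement.
\begin{enumerate}
\item If its three terms contain the duals, then condition 2 of Theorem \ref{thm.rec} holds. In particular $j_!$ and $i^*$ preserve compact objects.
\item If its three terms cogenerate and $j_!,j^*,i^*,i_*$ have models, then the recollement lifts.
\end{enumerate}
\end{corollary}

\subsection{Derived categories of $K$-categories}
From now on no functor is assumed to have a model. We let $\A$ be a small dg category and $\B,\C$ be small $K$-categories. We write $c^\wedge$ for the module represented by an object $c$, and $\tau$ for the standard truncations.

\begin{lemma}\label{lem.equiv}
Let $\hY=\D(\B)$, $\hD=\D(\A)$ and $\hX=\D(\C)$. Suppose that each of $\Y$ and $\X$ is of the form $\D^\star_\dagger(-)$, or is the bounded derived category of finitely presented modules over a right coherent algebra. A recollement $(\Y\equiv\D\equiv\X)$ which satisfies condition 2 of Theorem \ref{thm.rec} lifts up to equivalence.
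\end{lemma}
\begin{proof}
As in \cite[Theorem 3.14]{SZ}, we use Keller's theorem \cite[4.3 and 9.2]{K1}. It says that, if an algebraic triangulated category with coproducts has a set of compact generators without morphisms of nonzero degree between them, then the inclusion of the full subcategory on this set extends to an equivalence from its derived category. So there is a triangulated equivalence $\Phi:\D(\C)\to\hU$ whose restriction to the representable modules is isomorphic to that of $j_!$.

The functor $\varphi=\Phi^{-1}j_!:\X\to\D(\C)$ is fully faithful and fixes the representable modules. Hence $H^n\varphi\cong H^n$ as functors to $\C$-modules. Thus $\im\varphi$ is a triangulated subcategory of $\X$ which contains all modules in $\X$. It therefore contains all objects of $\X$ with finitely many nonzero cohomology modules.

Let $N\in\X$ have cohomology in positive degrees only. It is the Milnor colimit of the sequence $(\tau^{\leq n}N)$, which is the image under $\varphi$ of a sequence $(M_n)$. The Milnor colimit $M$ of the latter has the same cohomology as $N$, so $M\in\X$. The morphisms $\varphi M_n\to\varphi M$ induce a morphism $N\to\varphi M$ which is bijective on cohomology. If $N$ has cohomology in non-positive degrees only, the dual argument with the homotopy limit of $(\tau^{\geq-n}N)$ shows that $N\in\im\varphi$.

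Every object of $\X$ is an extension of objects of these two kinds. Hence $\im\varphi=\X$, that is, $\Phi(\X)=\im j_!$. In the same way we get an equivalence $\Psi:\D(\B)\to\hV$ with $\Psi(\Y)=\im i_*$. Subsection \ref{sub.TTF} completes the proof.
\end{proof}

The categories $\hD^\pm_\dagger$ need not cogenerate $\hD$, let alone contain the duals. They require a further argument.

\begin{proposition}\label{prop.half}
Let $\D=\hD^\star_\dagger$ and $\X=\D^\star_\dagger(\C)$, both containing the compact objects, be the middle and right terms of a recollement. Suppose that $\star=-$, or that $\star=+$ and $\D$ cogenerates $\hD$. Then $j_!$ preserves compact objects, and $j_!j^*C\in\Loc(j_!\D^c(\C))$ for every $C\in\hD^c$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.duals}, $\X$ contains the duals. So $j^*$ is continuous and $j_!$ preserves compact objects. Put $\U'=\Loc(j_!\D^c(\C))$ and $\V'=\U'^\perp$, with truncation functors $\Gamma'$ and $L'$. By adjunction $\V'\cap\D=\text{Ker}\,j^*=\im i_*$. Moreover $j_!$ identifies $\D^c(\C)$ with $\U'^c$, and
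\begin{equation}\label{eq.comma}
\Hom(P,j^*D)\cong\Hom(j_!P,\Gamma'D)\qquad(P\in\D^c(\C),\ D\in\D).
\end{equation}

\emph{The case $\star=-$.} It is enough to show that $\Gamma'C\in\D$. For then $L'C\in\im i_*$ and $\Gamma'C\in\D\cap{}^\perp\im i_*=\im j_!$, so that $\Gamma'C\cong j_!j^*C$.

Put $M=j^*C$. For $N\in\X$, the module $\Hom(M,N[n])\cong\Hom(C,j_*N[n])$ vanishes for $n\gg0$, and it has finite length for all $n$ if $\dagger=fl$. Call a sequence $(N_n)_{n\geq0}$ in $\X$ \emph{locally finite} if, for each $c\in\C$, almost all the complexes $N_n(c)$ are acyclic. For such a sequence $\coprod N_n[-n]$ lies in $\X$. Taking this coproduct for $N$, we find that
\begin{equation}\label{eq.lf}
\Hom(M,N_n)=0\quad\text{for }n\gg0.
\end{equation}
The sequence $(\tau^{>n}M)$ is locally finite. So there is an $m$ for which $M\to\tau^{>m}M$ is zero, which means that $H^nM=0$ for all $n>m$.

Let $E\in\hD^c$, let $h=\Hom(E,j_!-)$, and let $Z\in\D(\C)$ represent $\vec h^{\,\vee}$. Since $H^nZ(c)\cong\Hom(E,j_!c^\wedge[-n])^\vee$, we have $Z\in\D^+_\dagger(\C)$. Hence the objects $Z_n=\tau^{\leq m}(Z[-n])$, $n\in\mathbb Z$, lie in $\X$, and $(Z_n)_{n\geq0}$ is locally finite. The functor $\Hom(E,-)$ preserves coproducts on $\U'$. So (F3) for $\U'$ and (\ref{eq.comma}) give
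$$\Hom(E,\Gamma'C[n])^\vee\cong\vec h(M[n])^\vee\cong\Hom(M,Z[-n])\cong\Hom(M,Z_n).$$
By (\ref{eq.lf}) this vanishes for $n\gg0$. It has finite length if $\dagger=fl$. Thus $\Gamma'C\in\D$.

\emph{The case $\star=+$.} Let $\mathcal N$ be the thick subcategory of all $N\in\X$ with $j_*N\in\V'^\perp$. We claim that $\mathcal N=\X$. Granting this, $Q=L'j_!j^*C$ is left orthogonal to $\im j_*$. It is left orthogonal to $\im i_*$ because $j_!j^*C$ and all objects of $\U'$ are. So $Q\in{}^\perp\D=0$, as required.

Suppose first that $N\in\X$ represents $\vec h^{\,\vee}$ for a homological functor $h$ on $\D^c(\C)$. Transport $h$ to $\U'^c$, extend it to $\U'$ by (F3), and compose with $\Gamma'$. We get a coproduct preserving homological functor $h'$ on $\hD$ which vanishes on $\V'$. By (\ref{eq.comma}) it agrees with $\vec h\circ j^*$ on $\D$. So $j_*N$ represents $h'^\vee$ on $\D$, and by Lemma \ref{lem.dual} and (F3) on all of $\hD$. Hence $N\in\mathcal N$.

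If $\dagger=fl$, every $N\in\X$ is of this form. Indeed, take $h=\Hom(-,N)^\vee$ on $\D^c(\C)$. By reflexivity $\vec h(M)^\vee\cong\varprojlim_{P\to M}\Hom(P,N)$. The resulting map $\Hom(-,N)\to\vec h^{\,\vee}$ is invertible on compact objects, and hence everywhere, as both functors are representable.

Let $\dagger=\emptyset$. Products of the injective modules $S(c^\wedge)$ are of the above form, so $\mathcal N$ contains all injective modules and all bounded complexes of them. It is also closed under those products in $\D(\C)$ which lie in $\X$. This is because the canonical morphism $j_*\prod N_i\to\prod j_*N_i$ becomes bijective under $\Hom(E,-)$ for every compact $E$. Now a left bounded complex of injectives is the homotopy limit of its bounded brutal truncations, and any $N\in\X$ is the homotopy limit of $(\tau^{\geq-n}N)$. The products defining these homotopy limits lie in $\D^+(\C)$. Therefore $\mathcal N=\X$.
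\end{proof}

\begin{theorem}\label{thm.linear}
Let $\star\in\{\emptyset,+,-,b\}$ and $\dagger\in\{\emptyset,fl\}$, and let
$$(\D^\star_\dagger(\B)\equiv\D^\star_\dagger(\A)\equiv\D^\star_\dagger(\C))$$
be a recollement whose terms contain the compact objects.
\begin{enumerate}
\item If $\star\neq+$, it lifts up to equivalence to a recollement $(\D(\B)\equiv\D(\A)\equiv\D(\C))$.
\item If $\star=+$, it lifts up to equivalence if and only if $\D^+_\dagger(\A)$ cogenerates $\D(\A)$.
\end{enumerate}
The recollement so obtained extends downwards to a ladder of height two if and only if $i_*$ preserves compact objects.
\end{theorem}
\begin{proof}
Write $\hD=\D(\A)$ and $\D=\D^\star_\dagger(\A)$. For existence it suffices, by Lemma \ref{lem.equiv}, to verify condition 2 of Theorem \ref{thm.rec}. For $\star\in\{\emptyset,b\}$ it follows from Lemma \ref{lem.duals} and Corollary \ref{cor.rec}(1).

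Let $\star=-$, or let $\star=+$ and let $\D$ cogenerate. We keep the notation $\U',\V',L'$ of the preceding proof. By Proposition \ref{prop.half}, $L'C\cong i_*i^*C$ for compact $C$. By (F2) this gives $\V'^c\subseteq\im i_*$ and $\V'=\Loc(\im i_*)$, so $\im j_*\subseteq\V'^\perp$. As $\Hom(L'C,N)\cong\Hom(C,N)$ for $N\in\V'$, we also have
$$(\V')^\star_\dagger=\V'\cap\D=\im i_*.$$
If $\star=+$, this subcategory cogenerates $\V'$, because $\V'\cap{}^\perp\im i_*\subseteq{}^\perp\D$.

We may therefore apply Proposition \ref{prop.half} again, to the category $\V'$ and the recollement $(0\equiv(\V')^\star_\dagger\equiv\D^\star_\dagger(\B))$ given by the equivalence $i_*$. It yields
$$i_*\D^c(\B)\subseteq\V'^c\subseteq\Loc(i_*\D^c(\B)),$$
whence $\V'^c=i_*\D^c(\B)$ by (F1). In particular $\V'^c\subseteq(\V')^b$. By Lemma \ref{lem.duals}, $\im i_*$ then cogenerates $\V'$ for both signs. For $M\in\im j_!$ we get $L'M\in\V'\cap{}^\perp\im i_*=0$, so $\im j_!\subseteq\U'$. Thus $(\U',\V',\V'^\perp)$ is a lifting with the required properties.

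Conversely, let $\star=+$ and suppose that the recollement lifts up to equivalence. The lifted functors $\hat i_*$ and $\hat j_*$ take the cogenerating subcategories $\D^+_\dagger(\B)$ and $\D^+_\dagger(\C)$ into $\D$. So any $M\in{}^\perp\D$ has $\hat i^*M=0$ and $\hat j^*M=0$, and is zero.

Finally, a recollement of compactly generated categories extends one step downwards exactly when $\hat i_*$ preserves compact objects \cite[Proposition 3.4]{GP}. In our case $\hat i_*\D^c(\B)=\hV^c=i_*\D^c(\B)$.
\end{proof}

\begin{remark}
The condition in part 2 holds if $\D^c(\A)\subseteq\D^b(\A)$, by Lemma \ref{lem.duals}. It also holds under (H1), by \cite[Theorem 3.14]{SZ}, Lemma \ref{lem.equiv} and the necessity just proved.
\end{remark}

\begin{corollary}\label{cor.coherent}
Let $A$, $B$ and $C$ be right coherent algebras. Every recollement $(\Db{B}\equiv\Db{A}\equiv\Db{C})$ lifts up to equivalence to a recollement $(\D(B)\equiv\D(A)\equiv\D(C))$.
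\end{corollary}
\begin{proof}
The functors $j_!,j^*,i^*,i_*$ are continuous by Theorem \ref{thm.auto}(3). Apply Theorem \ref{thm.rec} and Lemma \ref{lem.equiv}.
\end{proof}

\section{Recollements which do not lift}\label{sect.ex}

Our first example shows that the implication $3)\Longrightarrow2)$ of \cite[Theorem 3.3]{SZ} fails without (H2). It also shows that, for $\star=\pm$, the hypothesis $\hD^c\subseteq\hD^b$ cannot be omitted from Corollary \ref{cor.bounded}. It rests on the equivalence between torsion and complete modules \cite{DG}.

\begin{example}\label{ex.complete}
Let $K=k$ be a field, $\star\in\{+,-\}$ and $\dagger\in\{\emptyset,fl\}$. There are derived categories of dg algebras $\hY,\hD,\hX$ and a recollement $(\hY^\star_\dagger\equiv\hD^\star_\dagger\equiv\hX^\star_\dagger)$ such that the three terms contain the compact objects and (H1) holds, but the TTF triple does not lift to $\hD$.
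\end{example}
\begin{proof}
Let $B=k[t]$, with zero differential and $t$ of degree $m$, where $m=2$ if $\star=+$ and $m=-2$ if $\star=-$. For a dg module $Z$ let $Z/t^n$ be the cone of $t^n:Z[-nm]\to Z$. Taking homotopy limits gives a triangle
$$Z'\longrightarrow Z\longrightarrow\Lambda Z\stackrel{+}{\longrightarrow},$$
where $Z'=\holim Z[-nm]=\RHom_B(B[t^{-1}],Z)$ and $\Lambda Z=\holim Z/t^n$. Note that $Z'/t=0$. We need two facts.

(i) \emph{If $Z/t=0$ and $Q\in\D^\star(B)$, then $\Hom(Z,Q)=0$.} Indeed, $Z$ is a coproduct of shifts of $B[t^{-1}]$. Moreover $\holim Q[-nm]=0$, since in each degree the cohomology of $Q[-nm]$ vanishes for $n\gg0$.

(ii) \emph{If $Z/t\in\D^\star_\dagger(B)$, then $\Lambda Z\in\D^\star_\dagger(B)$.} Indeed, the fibre of $Z/t^{n+1}\to Z/t^n$ is $(Z/t)[-nm]$. So all $Z/t^n$ lie in $\D^\star_\dagger(B)$ with a common bound, and their cohomology stabilizes in each degree.

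Put $\hY=\D(B)$ and $\hX=\Loc(k)\subseteq\D(B)$. In the derived category of morphisms $(P\stackrel{f}{\to}Q)$ of dg $B$-modules, let $\hD$ be the localizing subcategory defined by $P\in\hX$. The objects $G_1=(0\to B)$ and $G_2=(k\stackrel{1}{\to}k)$ corepresent $H^0Q$ and $\Hom(k,P)$. Since $k=B/t$ is compact, they are compact generators of $\hD$. So all three categories are derived categories of dg algebras, by \cite[4.3]{K1}.

The complex $\RHom_B(k,P)$ is a shift of $P/t$. Hence $\D=\hD^\star_\dagger$ consists of the objects of $\hD$ for which $P/t$ and $Q$ lie in $\D^\star_\dagger(B)$. It contains $G_1$ and $G_2$, and likewise $B\in\hY^\star_\dagger$ and $k\in\hX^\star_\dagger$. Define subcategories of $\D$ by
$$\U=\{\cone(f)/t=0\},\qquad\V=\{P=0\},\qquad\W=\{Q=0\}.$$
The triangles $(0\to Q)\to(P\to Q)\to(P\to0)\stackrel{+}{\to}$ show that $(\V,\W)$ is a semi-orthogonal decomposition of $\D$. The adjunction
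\begin{equation}\label{eq.cone}
\Hom((P\stackrel{f}{\to}Q),(0\to Q_1))\cong\Hom(\cone(f),Q_1)
\end{equation}
and (i) give $\Hom(\U,\V)=0$. For $(P\stackrel{f}{\to}Q)\in\D$ put $Z=\cone(f)$. By (ii) the object $(0\to\Lambda Z)$ lies in $\V$. The morphism to it which corresponds to $Z\to\Lambda Z$ has its fibre in $\U$, because $Z'/t=0$. So $(\U,\V,\W)$ is a TTF triple.

This triple belongs to a recollement $(\hY^\star_\dagger\equiv\D\equiv\hX^\star_\dagger)$ with $i_*Q=(0\to Q)$, $j^*(P\to Q)=P$ and $j_*P=(P\to0)$. Since $G_1\in\V$ and $G_2\in\U$, we have
$$i_*B=G_1,\quad i^*(G_1\oplus G_2)=B,\quad j_!k=G_2,\quad j^*(G_1\oplus G_2)=k.$$
Thus (H1) holds.

Finally, let $P$ be the fibre of $B\to B[t^{-1}]$. Then $P\in\hX$ and $P/t\cong k$, and $(P\to B)\in\U$. By (\ref{eq.cone}) this object has a nonzero morphism to $(0\to B[t^{-1}])$, which lies in $\Loc(\V)$. By the description of the lifting in Theorem \ref{thm.TTF}, none exists.
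\end{proof}

The exception in Theorem \ref{thm.linear}(2) does occur, even when the TTF triple lifts.

\begin{example}
Let $K=k$ be a field, $C=k[x]/(x^2)$ and $\dagger\in\{\emptyset,fl\}$. There is a dg algebra $A$ with $\D^c(A)\subseteq\D^+_\dagger(A)$ and a recollement $(0\equiv\D^+_\dagger(A)\equiv\D^+_\dagger(C))$ which does not lift up to equivalence.
\end{example}
\begin{proof}
By \cite[Section 2]{Kr4}, the homotopy category $\mathcal K(\text{Inj-}C)$ is compactly generated by an injective resolution $G$ of $k$, and $\Hom(G,I)\cong\Hom_{\mathcal K(\text{Mod-}C)}(k,I)$ for each of its objects $I$. It is therefore equivalent to $\D(A)$ for some dg algebra $A$. Each object is isomorphic to a minimal complex $I$ \cite[Appendix B]{Kr4}, and then $\Hom(G,I[n])$ is the socle of $I^n$. So $\D^+_\dagger(A)$ consists of the left bounded complexes of injectives, with finite dimensional terms if $\dagger=fl$. It contains $G$ and is equivalent to $\D^+_\dagger(C)$. But $\D(A)$ is not equivalent to $\D(C)$, since its compact object $G$ has nonzero self-extensions in all positive degrees.
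\end{proof}

Lastly, the standing assumption $\hD^c\subseteq\D$ cannot be weakened to the assumption that $\D$ generates $\hD$.

\begin{example}
For a prime $p$, the subcategory $\thick(\mathbb Q\oplus\mathbb F_p)$ generates and cogenerates $\D(\mathbb Z_{(p)})$. It has a TTF triple which does not lift.
\end{example}
\begin{proof}
A complex which is left or right orthogonal to all shifts of $\mathbb F_p$ has $p$ acting invertibly on it, so it is a coproduct of shifts of $\mathbb Q$. This proves the first assertion. There are no nonzero morphisms of any degree between $\mathbb Q$ and $\mathbb F_p$, so $(\thick(\mathbb Q),\thick(\mathbb F_p),\thick(\mathbb Q))$ is a TTF triple. The middle term of a lifting would contain $\mathbb Q/\mathbb Z_{(p)}\in\Loc(\mathbb F_p)$, which receives a nonzero morphism from $\mathbb Q$.
\end{proof}

\end{document}
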